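\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\allowdisplaybreaks

\begin{document}
\title{The Asymptotic Capacity of\\ Homomorphic Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homomorphic secret sharing (HSS) allows a receiver to compute a function of inputs that independent clients have shared among $N$ servers, any $T$ of which learn nothing, by downloading one answer from each server. Its capacity is the largest number of output bits obtainable per downloaded bit. For polynomials of degree $d<N/T$, the best rate of a linear scheme is known to be $1-dT/N$, and nonlinear schemes can exceed it. We show that their advantage vanishes as the number of variables $m$ grows: the capacity is $(1-dT/N)^+ +O(1/m)$. This is one case of a formula for the limiting download cost of summing an arbitrary function, with values in a finite abelian group, over many records. We extend the formula to integer sums, find the exact capacity of every symmetric Boolean function when $N\le 2T$, and prove the conjecture of Lu, Jia and Jafar on the asymptotic capacity of blind private information retrieval.
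\end{abstract}

\section{Introduction}

In homomorphic secret sharing (HSS) \cite{Benaloh,BGILT}, clients split their inputs among $N$ servers so that no $T$ servers learn anything. Each server computes an answer from its own shares, and a receiver recovers a function of the inputs from the answers. Fosli, Ishai, Kolobov and Wootters \cite{FIKW} asked how short the answers can be when many instances are computed together. For polynomials of degree $d<N/T$ they proved that the optimal download rate of \emph{linear} schemes is $1-dT/N$; the optimal linear schemes were later characterized in \cite{BW}. Fosli et al.\ also gave nonlinear schemes that beat this rate, and left the rate of nonlinear HSS open. Their upper bound for general schemes is $1-T/N$. For $d\ge2$ and many variables, results on private information retrieval (PIR) from secure storage \cite{JSJ} and on secure matrix multiplication \cite{JJ} lower the bound to $(1-2T/N)^+ +o(1)$. To our knowledge, nothing better was known for $3\le d<N/T$.

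This work shows that $1-dT/N$ is the limit for all schemes and all degrees. The argument starts from the converse of Sun and Jafar for symmetric PIR \cite{SJ}. They use user privacy to carry a database's answer from one demand to another, conclude from database privacy that the answer says nothing about the desired message, and average this wasted download over the databases. Two things stand in the way here. HSS has no database privacy constraint, and the answers that must be shown to be wasted are those of $dT$ servers, which together may know every input. We split these servers into $d$ groups and carry each group's answers across the inputs of a different client. The shortness of the answers then does the work of database privacy. The method gives the optimal limiting download for the sum of \emph{any} group-valued function over many records. Applied to one client after another, it also gives exact capacities when $N\le 2T$.

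HSS is closely tied to communication complexity and to PIR. The first connection was used in \cite{BIW,BGILT} to rule out short answers when there are too few servers. We use it where short answers do exist, to measure how much a subset of them can reveal. The second connection leads to blind PIR \cite{LJJ}, in which several users each hold part of the index of the desired message. Its asymptotic capacity was conjectured in \cite{LJJ}, and our argument proves the conjecture.

{\it Notation: $[a:b]=\{a,\dots,b\}$, $A_{\cN}=(A_n)_{n\in\cN}$, $A_{a:b}=A_{[a:b]}$ and $(x)^+=\max(x,0)$. Logarithms are to base $2$. Two random variables are $\delta$-close if their laws are within $\delta$ in total variation. Norms of functions on a finite set refer to the uniform probability measure. A term $o(L)$ tends to zero when divided by $L$.}

\section{Problem Statement}\label{sec:model}

There are $M$ clients, $N$ servers and a receiver, and $1\le T<N$. Let $f:\cX_1\times\cdots\times\cX_M\to\mathcal{Z}$ be a non-constant function on finite input sets. Client $i$ holds $W_i\in\cX_i^L$. The receiver wants $Z\in\mathcal{Z}^L$, the vector of values of $f$ on the $L$ instances.

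On input $w$, client $i$ generates shares $Q^{[w]}_{i,1},\dots,Q^{[w]}_{i,N}$ and gives the $n$-th to server $n$. Different clients use independent randomness. The share alphabets are finite but may be arbitrarily large. We require
\begin{equation}\label{privacy}
\mbox{[Privacy]}\quad Q^{[w]}_{i,\cT}\mbox{ and }Q^{[w']}_{i,\cT}\mbox{ are $\delta$-close},\quad\forall i,w,w',\ \forall\,|\cT|\le T.
\end{equation}
The servers and the receiver may have common randomness $S$, independent of the shares. Server $n$ returns an answer $A_n$, which is any function of its $M$ shares and $S$ into a set of size $2^{D_n}$. The receiver computes an estimate $\hat Z$ from $A_{1:N}$ and $S$. We require
\begin{equation}\label{correct}
\mbox{[Correctness]}\quad \Pr(\hat Z\ne Z)\le\epsilon\quad\mbox{for every value of }W_{1:M}.
\end{equation}
The download is $D=D_1+\cdots+D_N$. The optimal download cost $D^*(f)$ is the infimum of $\limsup D/L$ over all sequences of schemes with $L\to\infty$ and $\epsilon,\delta\to0$. For finite $\mathcal{Z}$, the rate of a scheme is $L\log|\mathcal{Z}|/D$, and the capacity is
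\begin{equation}
C(f)=\frac{\log|\mathcal{Z}|}{D^*(f)}.
\end{equation}

In \cite{FIKW}, each input symbol is shared separately, and the functions are chosen from a class after the sharing. These are additional restrictions on a scheme, so our converses hold in that model too.

\section{Results}

\subsection{Asymptotic Capacity of HSS}

Let $g:\cX_1\times\cdots\times\cX_M\to G$ be a non-constant function into a finite abelian group. For a nonempty set $\cI$ of clients, define the mixed difference
\begin{equation}
\partial_{\cI}g(x,x')=\sum_{\mathcal{J}\subseteq\cI}(-1)^{|\cI\setminus\mathcal{J}|}\,g\big(x'_{\mathcal{J}},x_{[1:M]\setminus\mathcal{J}}\big).
\end{equation}
Let $G_{\cI}$ be the subgroup generated by its values, and let $G_j=\sum_{|\cI|=j}G_{\cI}$. Then $G_1\supseteq G_2\supseteq\cdots\supseteq G_{M+1}=0$. The \emph{degree} $d$ of $g$ is the largest $j$ with $G_j\neq0$. When $dT<N$, put
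\begin{equation}\label{Delta}
\Delta(g)=\sum_{j=1}^{d}\frac{N}{N-jT}\,\log|G_j/G_{j+1}|.
\end{equation}
Now suppose that there are $K$ records and that client $i$ holds the $i$-th field of each. The function to be computed is
\begin{equation}
g_K=\sum_{k=1}^{K}g(x_{1,k},\dots,x_{M,k}).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $N$, $T$ and a function $g$ of degree $d$ into a finite abelian group. If $dT<N$, then
\begin{equation}
\Delta(g)-O(1/K)\ \le\ D^*(g_K)\ \le\ \Delta(g).
\end{equation}
If $dT\ge N$, then $D^*(g_K)=\Theta(K)$.
\end{theorem}

\begin{corollary}\label{cor:poly}
Fix $N,T,d$ and $q$. The supremum of the rates of HSS schemes, linear or not, for the class of $m$-variate polynomials of degree at most $d$ over $\F_q$ is
\begin{equation}
\left(1-\frac{dT}{N}\right)^{+}+O(1/m).
\end{equation}
\end{corollary}

Some remarks on these statements follow.
\begin{enumerate}
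\item To obtain the corollary, take $g=x_1x_2\cdots x_d$ and $K=\lfloor m/d\rfloor$. Here $G_1=\cdots=G_d=\F_q$. A scheme for the class gives a scheme for $g_K$ when the holders of the variables are merged into $d$ clients, and this proves the upper bound. The rate $1-dT/N$ is achieved in \cite{FIKW}. The limit was known for $d\le2$ \cite{FIKW,JSJ,JJ}.

\item Each layer $G_j/G_{j+1}$ of the output is paid for at the price of its own degree, even when the layers are not direct summands. For example, the Hamming distance modulo $4$ between two clients' strings has $G_1=\Z_4$ and $G_2=2\Z_4$. With $N=3$ and $T=1$, its limiting cost is $3/2+3=4.5$ bits.

\item The upper bound holds with $\epsilon=\delta=0$ and with each symbol shared separately. So errors, statistical privacy, joint sharing and nonlinear processing together save only $O(1/K)$.

\item Hiding everything but $Z$ from the receiver needs no extra download. Up to a constant, our decoder is a group homomorphism. The servers can therefore add to their answers a uniform element of its kernel, unknown to the receiver, as in \cite{SJ}.

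\item The case $dT\ge N$ is included for completeness. It is an amortized form of the impossibility arguments in \cite{BIW,BGILT}.
\end{enumerate}

\subsection{Download Cost of Integer Sums}

Counts and correlations are sums over the integers, and their range grows with $K$. For $g$ with values in $\Z^\nu$, define $G_{\cI}$, $G_j$ and $d$ as before, and let $\rho_j=\operatorname{rank}G_j-\operatorname{rank}G_{j+1}$.

\begin{theorem}\label{thm:int}
Fix $N$, $T$ and a function $g$ of degree $d$ into $\Z^\nu$. If $dT<N$, then
\begin{equation}
D^*(g_K)=\Bigg(\sum_{j=1}^d\frac{N\rho_j}{N-jT}\Bigg)\log K+O(\log\log K).
\end{equation}
If $dT\ge N$, then $D^*(g_K)=\Theta(K)$.
\end{theorem}

{\it Remark: For $dT<N$, the size of the intersection of $d$ subsets of $[1:K]$, held by $d$ clients, thus costs $\frac{N}{N-dT}\log K$ bits to leading order. The full contingency table of $d$ binary attributes has $\rho_j=\binom dj$.}

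\subsection{Exact Capacity without an Honest Majority}

We next drop the limit in $K$ and let each client hold one variable. A symmetric Boolean function $f$ is described by the word $v_0v_1\cdots v_M$, where $v_s$ is its value on inputs of weight $s$. Its \emph{period} $p(f)\le M+1$ is the least $p\ge1$ such that $v_s=v_{s+p}$ whenever $0\le s\le M-p$.

\begin{theorem}\label{thm:exact}
Let $T<N\le2T$. Every non-constant symmetric Boolean function $f$ has capacity
\begin{equation}\label{symcap}
C(f)=\frac{1-T/N}{\log p(f)}.
\end{equation}
For $M\ge2$, the polynomial $f=x_1x_2+x_2x_3+\cdots+x_{M-1}x_M$ over $\F_q$ satisfies
\begin{equation}\label{pathcap}
\frac{1-T/N}{M}\ \le\ C(f)\ \le\ \frac{1-T/N}{M-1}.
\end{equation}
\end{theorem}

\begin{enumerate}
\item AND, OR and majority have period $M+1$. They cost exactly as much as the number of ones in the input.
\item By (\ref{pathcap}), a single quadratic polynomial can cost as much as downloading all of the inputs but one.
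\item The rate in (\ref{symcap}) is achievable for every $N>T$. For the AND of two bits with $N=3$ and $T=1$, it is about $0.42$ with zero error, above the rate $0.376$ obtained in \cite{FIKW} with a small error. The embedding of AND in $\Z_3$ is due to \cite{FKN}, and the value $\log3$ also arises in the lower bounds of \cite{DPP} for a different, three-party model.
\end{enumerate}

\subsection{Asymptotic Capacity of Blind PIR}

In $M$-way blind $X$-secure $T$-private information retrieval \cite{LJJ}, there are independent uniform messages $W(\theta)$ of $L$ bits each, indexed by $\theta\in[1:K_1]\times\cdots\times[1:K_M]$. Server $n$ stores $Y_n$, and the storage of any $X\ge0$ servers is independent of the messages. User $i$ holds $\theta_i$ and forms queries from it using private randomness $\mathcal{F}_i$. The law of its queries to any $T_i\ge1$ servers does not depend on $\theta_i$. Each answer is a function of the server's queries, its storage and common randomness $S$. The variables $\mathcal{F}_1,\dots,\mathcal{F}_M$, $S$ and $(W,Y_{1:N})$ are independent. Each user must recover $W(\theta)$ and learn nothing further about the other users' indices. The capacity $C_{\rm blind}$ is the supremum of $L/D$.

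Lu, Jia and Jafar achieve the rate $1-(X+\sum_iT_i)/N$, whenever it is positive, for all $K_1,\dots,K_M$ \cite[Theorem 2]{LJJ}. They conjecture that it is asymptotically optimal. They prove this for $M=2$ and $X=0$, under the assumption that $L$ stays bounded as the number of messages grows.

\begin{theorem}\label{thm:blind}
Let $\tau=\min\{1,(X+T_1+\cdots+T_M)/N\}$. Then
\begin{equation}
1-\tau\ \le\ C_{\rm blind}\ \le\ 1-\tau+\frac{\tau}{\min_iK_i}.
\end{equation}
\end{theorem}

{\it Remark: The upper bound does not use privacy between users. It also holds for vanishing error, and for the expected download when the length of an answer depends on the server's queries.}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Achievability}\label{sec:ach}

Let $dT<N$ and $K\ge1$. As in \cite{FIKW}, the servers convert replicated shares \cite{ISN,CDI} into short answers. We nest these conversions across the layers, and use cyclotomic integers, as in \cite{DF}, to handle an arbitrary group.

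\paragraph{Shares.}
For a symbol $x_i\in\cX_i$, let $e(x_i)\in\Z_{|G|}^{\cX_i}$ be its indicator vector. The client writes $e(x_i)=\sum_{|\cT|=T}u_{\cT}$, with the $u_{\cT}$ uniform subject to this equation. Server $n$ receives every $u_{\cT}$ with $n\notin\cT$. Any $T$ servers miss one summand, so $\delta=0$.

Fix a point $o$ of the domain of $g$. By inclusion--exclusion,
\begin{equation}
g(x)-g(o)=\sum_{\cI\ne\emptyset}\partial_{\cI}g(o,x)
=\sum_{1\le|\cI|\le d}\ \sum_{a_{\cI}}\Big(\prod_{i\in\cI}e(x_i)_{a_i}\Big)\,\partial_{\cI}g(o,a),
\end{equation}
where $\partial_{\cI}g(o,a)$ depends only on $a_{\cI}$. Substitute the shares and expand. Each term coming from a set $\cI$ of size $j$ lies in $G_j$, and can be computed by every server outside a fixed set of $jT$ servers. Adding over the records and grouping terms gives
\begin{equation}\label{expand}
Z=z_0+\sum_{j=1}^d\ \sum_{|\cN|=jT}c_{j,\cN},
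\end{equation}
where $z_0$ is a constant and $c_{j,\cN}\in G_j^L$ is known to every server outside $\cN$.

\paragraph{Answers.}
Let $\ell$ be a common multiple of $N-T,\dots,N-dT$. Set $\ell_0=0$ and $\ell_j=\ell/(N-jT)$ for $j\in[1:d]$, so that $\ell_0<\ell_1<\cdots<\ell_d$. Choose a prime $r>\max(N\ell_d,|G|)$ and a primitive $r$-th root of unity $\zeta$. The groups $\Gamma_j=G_j\otimes\Z[\zeta]\cong G_j^{r-1}$ are nested $\Z[\zeta]$-modules. Take $L=\ell(r-1)$ and identify $G_j^L$ with $\Gamma_j^{\ell}$.

Give each pair $(n,k)\in[1:N]\times[1:\ell_d]$ its own power $\alpha_{n,k}$ of $\zeta$, and let $b_{n,k}=(1,\alpha_{n,k},\dots,\alpha_{n,k}^{\ell-1})$. A difference of distinct powers of $\zeta$ divides $r$ in $\Z[\zeta]$, and $r$ acts invertibly on $\Gamma_j$. Hence any $\ell$ of the vectors $b_{n,k}$ form a Vandermonde matrix that acts invertibly on $\Gamma_j^\ell$. Since $(N-jT)\ell_j=\ell$, there are unique $y^{j,\cN}_{n,k}\in\Gamma_j$ with
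\begin{equation}
c_{j,\cN}=\sum_{n\notin\cN}\ \sum_{k\le\ell_j}y^{j,\cN}_{n,k}\,b_{n,k}.
\end{equation}
For each $k\le\ell_d$, server $n$ sends
\begin{equation}
y_{n,k}=\sum_{j:\,\ell_j\ge k}\ \sum_{|\cN|=jT,\ n\notin\cN}y^{j,\cN}_{n,k}.
\end{equation}
By (\ref{expand}), the receiver obtains $Z=z_0+\sum_{n,k}y_{n,k}b_{n,k}$ without error. If $\ell_{j-1}<k\le\ell_j$, then $y_{n,k}\in\Gamma_j$. Therefore
\begin{align}
D&=N(r-1)\sum_{j=1}^d(\ell_j-\ell_{j-1})\log|G_j|\notag\\
&=N(r-1)\sum_{j=1}^d\ell_j\log|G_j/G_{j+1}|=L\Delta(g).
\end{align}
Repeating the scheme makes $L$ arbitrarily large, so $D^*(g_K)\le\Delta(g)$.

The identity map, viewed as a function into $\prod_i\Z_{|\cX_i|}$, has degree $1$. For any $N>T$, all the inputs can thus be downloaded at cost $\frac{NK}{N-T}\sum_i\log|\cX_i|$. This is the upper bound for $dT\ge N$.\hfill\QED

\subsubsection{Converse}\label{sec:conv}

We prove a bound for a single function, in a form that will also serve for Theorem \ref{thm:int}. Let $f$ take values in a finite abelian group $G$, with subgroups $G_{\cI}$, $G_j$ and degree $d$. For a character $\chi$ of $G$ and independent uniform points $x,x'$ of the domain, put
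\begin{equation}
\beta_f(\cI,\chi)=\E\,\chi\big(\partial_{\cI}f(x,x')\big).
\end{equation}
This number lies in $[0,1]$, because averaging first over $(x_i,x_i')$ for some $i\in\cI$ gives a squared modulus. Call $f$ \emph{$\lambda$-mixing} if $\beta_f(\cI,\chi)\le2^{-2^M\lambda}$ for every nonempty $\cI$ and every $\chi$ that is nontrivial on $G_{\cI}$. We will show that a $\lambda$-mixing $f$ satisfies
\begin{align}
D^*(f)&\ge\Delta(f)-MN(N+1)2^M\,\frac{\log^2(9|G|)}{\lambda}&&\mbox{if }dT<N,\label{boundA}\\
D^*(f)&\ge\lambda&&\mbox{if }dT\ge N.\label{boundB}
\end{align}

These bounds imply the theorem. If $\chi$ is nontrivial on $G_{\cI}$, then $\chi(\partial_{\cI}g)$ is not identically $1$, so $\beta_g(\cI,\chi)<1$. Thus $g$ is $\gamma$-mixing for some $\gamma>0$. The function $g_K$ has the same subgroups $G_{\cI}$ as $g$, as one sees by varying a single record. Also $\beta_{g_K}=\beta_g^K$, so $g_K$ is $K\gamma$-mixing.

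The proof uses three lemmas. The first turns the equality of answer distributions behind \cite[Lemma 1]{SJ} into an equality of the answers themselves. Reductions of this kind appear in \cite{BIW,BGILT}.

\begin{lemma}\label{lem:freeze}
Choose a set $\cT_i$ of at most $T$ servers for each client $i$. There are independent random tables $\Omega_i=(\tilde Q_i^{[w]})_{w}$, $i\in[1:M]$, such that each $\tilde Q^{[w]}_i$ is $\delta$-close to $Q^{[w]}_{i,1:N}$, and the value of $\tilde Q^{[w]}_{i,\cT_i}$ is the same for all $w$.
\end{lemma}
\proof Draw the shares of $\cT_i$ once, from their law under some fixed input. For each $w$, draw the other shares from their conditional law under input $w$, or arbitrarily if it is undefined. The resulting law differs from the true one only through the marginal on $\cT_i$. The distance is at most $\delta$ by (\ref{privacy}).\hfill\QED

\medskip
In the \emph{frozen} scheme, the clients read their shares from $\Omega=\Omega_{1:M}$, which is drawn independently of the inputs. An execution of the frozen scheme is $M\delta$-close to a real one. Given $\Omega$ and $S$, the answers of $\cT_i$ do not depend on $W_i$.

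For the rest of this section, take a sequence of schemes for a $\lambda$-mixing $f$ with $D=O(L)$, and let the inputs be independent and uniform. Fix $S$ to a value for which the average error is at most $\epsilon$.

Let $\cI$ be a nonempty set of clients and $\cN$ a set of at most $|\cI|T$ servers. \emph{Freezing $\cN$ along $\cI$} means partitioning $\cN$ into sets $\cT_i$, $i\in\cI$, of size at most $T$, taking $\cT_i=\emptyset$ for the other clients, and applying Lemma \ref{lem:freeze}. For a character $\chi=(\chi_1,\dots,\chi_L)$ of $G^L$, let $|\chi|$ be the number of $l$ such that $\chi_l$ is nontrivial on $G_{\cI}$. The next lemma is the cube bound of Babai, Nisan and Szegedy \cite{BNS}, in the product form used in \cite{VW}.

\begin{lemma}\label{lem:cube}
Freeze $\cN$ along $\cI$ and fix $\Omega$. For every value $a$ and every character $\chi$ of $G^L$,
\begin{equation}
\big|\E[\chi(Z)\,1\{A_{\cN}=a\}]\big|\le2^{-\lambda|\chi|}.
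\end{equation}
\end{lemma}
\proof The indicator is a product $\prod_{i\in\cI}\phi_i$, where $|\phi_i|\le1$ and $\phi_i$ does not depend on $W_i$. Square the expectation and apply Cauchy--Schwarz over all variables except $W_i$. This removes $\phi_i$, introduces an independent copy $W_i'$, and replaces $Z$ by its difference in the $i$-th argument. Each other $\phi_{i'}$ is replaced by a function that is still bounded by $1$ and still does not depend on $W_{i'}$. Doing this once for each $i\in\cI$ gives
\begin{equation}
\big|\E[\chi(Z)\,1\{A_{\cN}=a\}]\big|^{2^{|\cI|}}\le\prod_{l=1}^L\beta_f(\cI,\chi_l)\le2^{-2^M\lambda|\chi|}.
\end{equation}
The claim follows because $|\cI|\le M$.\hfill\QED

\medskip
The third lemma replaces database privacy. It says that $jT$ answers reveal almost nothing about the position of $Z$ in its coset of $G_j^L$. Write
\begin{equation}
Z_j=Z\bmod G_j^L,\qquad \xi=\frac{(D+L\log|G|)\log(9|G|)}{\lambda}.
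\end{equation}

\begin{lemma}\label{lem:waste}
If $j\in[1:M]$ and $|\cN|\le jT$, then
\begin{equation}
H(Z\mid A_{\cN},Z_j)\ge L\log|G_j|-2^M\xi-o(L).
\end{equation}
\end{lemma}
\proof For a subgroup $B$ of $G$, define the deficit
\begin{equation}
\eta(B)=L\log|B|-H(Z\mid A_{\cN},\,Z\bmod B^L).
\end{equation}

\emph{Step 1: $\eta(G_{\cI})\le\xi+o(L)$ whenever $|\cI|=j$.} Let $B=G_{\cI}$, freeze $\cN$ along $\cI$, and fix $\Omega$. Consider a cell $\{A_{\cN}=a,\ Z\in z+B^L\}$ of probability $\pi>0$. Let $F$ be the conditional density of $Z-z$ on this cell, relative to the uniform measure on $B^L$.

Let $\psi$ be a character of $B^L$ with $|\psi|$ nontrivial components. The average of $\chi(Z-z)$ over all extensions $\chi$ of $\psi$ to $G^L$ equals $\psi(Z-z)$ if $Z\in z+B^L$, and zero otherwise. Each extension has $|\chi|=|\psi|$. By Lemma \ref{lem:cube}, the Fourier coefficients of $F$ satisfy
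\begin{equation}
|\hat F(\psi)|\le2^{-\lambda|\psi|}/\pi.
\end{equation}
Set $u=(\log(1/\pi)+L\log|B|)/\lambda$. Write $F=F_1+F_2$, where $F_1$ collects the characters with $|\psi|\le u$. Both parts are real. Parseval's identity gives $\|F_2\|_2^2\le|B|^L2^{-2\lambda u}/\pi^2\le1$, and therefore $\|F_1\|_1\le\|F\|_1+\|F_2\|_2\le2$.

We use hypercontractivity in the following form \cite[Theorem 10.21]{OD}: if a real function $P$ on $B^L$ is a sum of functions of at most $u$ coordinates each, then $\|P\|_4\le(\sqrt3\,|B|^{1/4})^u\|P\|_2$. Combined with H\"older's inequality $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, it gives $\|P\|_2^2\le(9|B|)^u\|P\|_1^2$. Taking $P=F_1$, we get $\|F\|_2^2\le5(9|G|)^u$. By Jensen's inequality,
\begin{equation}
L\log|B|-H(Z\mid\mbox{cell})=\E[F\log F]\le\log\|F\|_2^2\le\log5+u\log(9|G|).
\end{equation}

There are at most $2^D|G/B|^L$ cells, so the mean of $\log(1/\pi)$ is at most $D+L\log|G/B|$. The mean of the right side is then at most $\log5+\xi$. Removing the conditioning on $\Omega$ cannot decrease entropy, so $\eta(B)\le\log 5+\xi$ in the frozen scheme. The pair $(Z,A_{\cN})$ takes $2^{O(L)}$ values, and its frozen and real versions are $M\delta$-close. Passing to the real scheme therefore changes $\eta(B)$ by $o(L)$.

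\emph{Step 2: $\eta(B+B')\le\eta(B)+\eta(B')$.} This is the inequality of Kaimanovich and Vershik \cite{KV}. Let $U$ and $U'$ be uniform on $B^L$ and $B'^L$, independent of each other and of everything else. Then
\begin{equation}
\eta(B)=H(Z+U\mid A_{\cN})-H(Z\mid A_{\cN})=I(U;Z+U\mid A_{\cN}).
\end{equation}
Since $U+U'$ is uniform on $(B+B')^L$, data processing gives
\begin{equation}
\eta(B+B')-\eta(B')=I(U;Z+U+U'\mid A_{\cN})\le\eta(B).
\end{equation}

The group $G_j$ is the sum of at most $2^M$ groups $G_{\cI}$ with $|\cI|=j$, so the two steps prove the lemma.\hfill\QED

\paragraph{The proof for $dT<N$.}
We average over sets of servers, one layer at a time. The telescoping is of the kind used for multilevel diversity coding \cite{RYH}. For $0\le s<N$ and a uniformly random set $\cN$ of $s$ servers, define
\begin{equation}
h_j(s)=\frac1{N-s}\,\E_{\cN}\,H(A_{1:N}\mid A_{\cN},Z_j).
\end{equation}
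Reveal the answers in a random order. The expected entropy of the next answer, given $Z_j$ and the earlier answers, does not increase from one step to the next. Since $h_j(s)$ is the mean of the last $N-s$ of these increments, it is nonincreasing in $s$.

Let $j\le d$ and $|\cN|=jT$. The variable $Z_j$ is a function of $Z_{j+1}$, and $H(Z\mid Z_{j+1})\le L\log|G_{j+1}|$. Lemma \ref{lem:waste} thus gives
\begin{equation}
H(Z_{j+1}\mid A_{\cN},Z_j)\ge L\log|G_j/G_{j+1}|-2^M\xi-o(L).
\end{equation}
Fano's inequality gives $H(Z\mid A_{1:N})=o(L)$, so
\begin{align}
H(A_{1:N}\mid A_{\cN},Z_j)&=I(A_{1:N};Z_{j+1}\mid A_{\cN},Z_j)+H(A_{1:N}\mid A_{\cN},Z_{j+1})\notag\\
&\ge H(Z_{j+1}\mid A_{\cN},Z_j)+H(A_{1:N}\mid A_{\cN},Z_{j+1})-o(L).
\end{align}
Averaging over $\cN$, we obtain
\begin{equation}
h_j\big((j-1)T\big)\ge h_j(jT)\ge\frac{L\log|G_j/G_{j+1}|-2^M\xi}{N-jT}+h_{j+1}(jT)-o(L).
\end{equation}
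Chain these inequalities for $j=1,\dots,d$, and use $D\ge Nh_1(0)$ and $h_{d+1}\ge0$. This gives
\begin{equation}
D\ge L\Delta(f)-MN2^M\xi-o(L).
\end{equation}
Divide by $L$ and let $D/L$ approach $D^*(f)$. By Section \ref{sec:ach}, $D^*(f)\le\Delta(f)\le N\log|G|$. The limit of $\xi/L$ is therefore at most $(N+1)\log^2(9|G|)/\lambda$, and (\ref{boundA}) follows.

\paragraph{The proof for $dT\ge N$.}
Choose $\cI$ of size $d$ with $G_{\cI}\ne0$, and freeze all $N$ servers along $\cI$. Take a character $\chi$ with $|\chi|=L$. The estimate $\hat Z$ is a function of the answers. Summing Lemma \ref{lem:cube} over their values and averaging over $\Omega$ gives
\begin{equation}
1-2(\epsilon+M\delta)\le\big|\E\,\chi(Z-\hat Z)\big|\le2^{D-\lambda L},
\end{equation}
which proves (\ref{boundB}).\hfill\QED

\subsection{Proof of Theorem \ref{thm:int}}

Choose a prime $p$ such that none of the groups $\Z^\nu/G_j$ has an element of order $p$. By the Smith normal form, the image of $G_j$ modulo $p^b$ has $p^{b\operatorname{rank}G_j}$ elements. So $g\bmod p^b$ has degree $d$ for every $b\ge1$. If $dT\ge N$, Theorem \ref{thm:main} applied to $g\bmod p$ gives the lower bound, and downloading the inputs gives the upper bound. Assume now that $dT<N$. Then
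\begin{equation}\label{modcost}
\Delta(g\bmod p^b)=\sigma\,b\log p,\qquad\mbox{where }\sigma=\sum_{j=1}^d\frac{N\rho_j}{N-jT}.
\end{equation}

\subsubsection{Achievability}
Take the least $b$ with $p^b>2K\max_x\|g(x)\|_\infty$. Then $g_K$ is determined by its residue modulo $p^b$. By Theorem \ref{thm:main} and (\ref{modcost}), $D^*(g_K)\le\sigma\log K+O(1)$.

\subsubsection{Converse}
Uniform records spread the sum over a range of only about $\sqrt K$, so we repeat records at several scales. Let $K$ be large, let $k=\lceil\log^2K\rceil$, and let $b$ be the largest integer with $kp^b\le K$. Then $b\log p=\log K-O(\log\log K)$. On $b$ blocks $x^{(0)},\dots,x^{(b-1)}$ of $k$ records each, define
\begin{equation}
f=\sum_{s=0}^{b-1}p^s\,g_k\big(x^{(s)}\big)\bmod p^b.
\end{equation}
A scheme for $g_K$ computes $f$: the clients repeat block $s$ exactly $p^s$ times and pad with fixed records, and the receiver subtracts a constant and reduces modulo $p^b$. Hence $D^*(g_K)\ge D^*(f)$. The subgroups of $f$ are the images of the $G_{\cI}$ modulo $p^b$, so $\Delta(f)=\sigma b\log p$.

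Let $\chi$ be a character of $\Z_{p^b}^\nu$ that is nontrivial on the image of $G_{\cI}$. Its restriction to that image has order $p^{s+1}$ for some $s\in[0:b-1]$. Then $\chi(p^s\partial_{\cI}g)$ is always a $p$-th root of unity, and is not always $1$. Its mean, which is real, is at most
\begin{equation}
\beta=1-\frac{1-\cos(2\pi/p)}{\prod_i|\cX_i|^2}<1.
\end{equation}
Block $s$ contributes a factor of at most $\beta^k$ to $\beta_f(\cI,\chi)$, and every other block contributes a factor in $[0,1]$. So $f$ is $k\gamma$-mixing for a constant $\gamma>0$ that does not depend on $K$. Now (\ref{boundA}) gives
\begin{equation}
D^*(f)\ge\sigma b\log p-O(b^2/k)=\sigma\log K-O(\log\log K).
\end{equation}
This completes the proof.\hfill\QED

\subsection{Proof of Theorem \ref{thm:exact}}

\subsubsection{Achievability}
A symmetric function $f$ is determined by $x_1+\cdots+x_M\in\Z_{p(f)}$. This sum has degree $1$, so Section \ref{sec:ach} delivers it at cost $\frac N{N-T}\log p(f)$. For the polynomial, download all the inputs at cost $\frac{N}{N-T}M\log q$.

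\subsubsection{Converse}
Let $\cX$ be the common input alphabet. For $x\in\cX^M$, the \emph{$i$-th subfunction} of $x$ is the map $b\mapsto f(x_{1:i},b)$ on $\cX^{M-i}$. Call a set $\cP\subseteq\cX^M$ \emph{peelable} if, for every $i$, any two members with the same $i$-th subfunction have the same $i$-th coordinate.

\begin{lemma}\label{lem:peel}
If $N\le2T$ and $\cP$ is peelable, then $D^*(f)\ge\frac N{N-T}\log|\cP|$.
\end{lemma}
\proof Let $\cT$ be any set of $T$ servers and $\cR$ its complement. Since $|\cR|\le T$, privacy applies to both sets. Apply Lemma \ref{lem:freeze} with $\cT_i=\cT$ for every $i$. Write the frozen shares of client $i$ on input $w$ as $(U_i(w),V_i)$, where $U_i(w)$ goes to $\cR$ and $V_i$ goes to $\cT$.

For each $w$ and each $c\in\cX$, also draw shares $V_i(w,c)$ for $\cT$. Draw them from their conditional law under the constant input $(c,\dots,c)$, given that $\cR$ holds $U_i(w)$, or arbitrarily if this law is undefined. By privacy against $\cR$, the pair $(U_i(w),V_i(w,c))$ is $2\delta$-close to a true sharing of the constant input. Let $\Omega$ consist of $S$ and all these draws, which are independent across clients.

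Fix inputs $w_{1:M}$ whose $L$ instances all lie in $\cP$. Let $A_{\cR}$ be the answers of $\cR$ to the shares $U_1(w_1),\dots,U_M(w_M)$. For $i\in[1:M]$ and $b=(b_{i+1},\dots,b_M)\in\cX^{M-i}$, consider the run in which $\cR$ holds those same shares and $\cT$ holds
\begin{equation}
V_1,\dots,V_i,\ V_{i+1}(w_{i+1},b_{i+1}),\dots,V_M(w_M,b_M).
\end{equation}
This run is $2M\delta$-close to a real run on $w_{1:i}$ followed by the constant inputs $b$. Except with probability $\epsilon+2M\delta$, it outputs the value at $b$ of the $i$-th subfunction of every instance. The number of runs does not depend on $L$, so all of them are correct with probability $1-o(1)$.

In that event $(A_{\cR},\Omega)$ determines the inputs, starting from the last client. Suppose that $w_{i+1},\dots,w_M$ are known. For every $b$, the answers of $\cT$ in run $(i,b)$ can then be computed, and the answers of $\cR$ are $A_{\cR}$. This gives the $i$-th subfunction of every instance. Since $\cP$ is peelable, it gives $w_i$.

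For large $L$, some value of $\Omega$ therefore allows at least half of the $|\cP|^L$ inputs to be recovered from $A_{\cR}$. Hence $\sum_{n\in\cR}D_n\ge L\log|\cP|-1$. Averaging over $\cR$ proves the lemma.\hfill\QED

\paragraph{The proof for symmetric functions.}
For each $t\in[0:p(f)-1]$ we build a point $x$ of weight $t$, from its last coordinate to its first. Set $s_M=t$. For $i=M,\dots,1$, set
\begin{equation}\label{rule}
x_i=\begin{cases}0&\mbox{if }v_{s_i}\cdots v_{s_i+M-i}=v_0\cdots v_{M-i},\\1&\mbox{otherwise,}\end{cases}
\qquad s_{i-1}=s_i-x_i.
\end{equation}
We claim that $0\le s_i\le i$ throughout, so that the rule is well defined. This holds at $i=M$, and only the two boundary cases need checking. If $s_i=0$, the two words in (\ref{rule}) coincide, so $x_i=0$. If $s_i=i\ge1$, their equality would make $i$ a period of $v$. That is impossible because $i=s_i\le t<p(f)$, so $x_i=1$.

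It follows that $s_0=0$ and $s_i=x_1+\cdots+x_i$. The word $v_{s_i}\cdots v_{s_i+M-i}$ therefore lists the values of the $i$-th subfunction of $x$, and by (\ref{rule}) it determines $x_i$. So the $p(f)$ points, which have distinct weights, form a peelable set. Lemma \ref{lem:peel} gives (\ref{symcap}).

\paragraph{The proof for the polynomial.}
For $i<M$ we have $f(x_{1:i},1,0,\dots,0)-f(x_{1:i},0,\dots,0)=x_i$. The $q^{M-1}$ points with $x_M=0$ thus form a peelable set, and Lemma \ref{lem:peel} gives (\ref{pathcap}).\hfill\QED

\subsection{Proof of Theorem \ref{thm:blind}}

\subsubsection{Achievability}
The rate $1-\tau$ is achieved by \cite[Theorem 2]{LJJ}.

\subsubsection{Converse}
In this proof, let $D_n$ be the entropy of the answer of server $n$ given its queries. It does not depend on $\theta$, because the law of these queries does not, and $\sum_nD_n\le D$. Let $\cN$ consist of the $\tau N$ servers with the largest $D_n$. Partition it into a set $\cT_0$ of at most $X$ servers and sets $\cT_i$ of at most $T_i$ servers, $i\in[1:M]$.

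Freeze the queries of user $i$ on $\cT_i$ as in Lemma \ref{lem:freeze}. For each value of $\theta_i$, also draw $\mathcal{F}_i$ from its conditional law given the queries. Privacy is perfect here, so we obtain a run with exactly the right law for every $\theta$, all on the same storage. Let $A_n^{[\theta]}$ denote the answers. Let $\Omega$ consist of all these draws, $S$ and $Y_{\cT_0}$. By $X$-security, $\Omega$ is independent of the messages.

We now count answers, as in the simultaneous message bound for the addressing function \cite{BGKL}. Put $K=\prod_iK_i$. The answers of $\cT_0$ are functions of $\Omega$. For $n\in\cT_i$ with $i\ge1$, the answer $A_n^{[\theta]}$ does not depend on $\theta_i$, so at most $K/K_i$ of these random variables are distinct. All $K$ messages can be decoded from $\Omega$ and the answers. Therefore
\begin{equation}
KL-o(L)\le H\big((A^{[\theta]}_{1:N})_\theta\,\big|\,\Omega\big)\le K\sum_{n\notin\cN}D_n+\sum_{i=1}^M\frac K{K_i}\sum_{n\in\cT_i}D_n,
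\end{equation}
where the term $o(L)$ is absent for zero-error schemes. The choice of $\cN$ gives $\sum_{n\in\cN}D_n\ge\tau\sum_nD_n$, and so
\begin{equation}
L-o(L)\le\sum_{n=1}^ND_n-\Big(1-\frac1{\min_iK_i}\Big)\sum_{n\in\cN}D_n\le\Big(1-\tau+\frac\tau{\min_iK_i}\Big)D.
\end{equation}
This is the claimed bound.\hfill\QED

\section{Conclusion}

The capacity of HSS for polynomials of degree $d$ tends to $(1-dT/N)^+$ as the number of variables grows, so linear schemes are asymptotically optimal among all schemes. For the sum of any function over many records, a bit in the $j$-th layer of the output costs $N/(N-jT)$ downloaded bits in the limit. The same approach gives the exact capacity of symmetric Boolean functions for $N\le2T$, and the asymptotic capacity of blind PIR. We have not determined the exact capacity of fixed functions for $N>2T$, even for the AND of two bits with three servers. Nor do we know whether the $O(1/K)$ term in Theorem \ref{thm:main} has the right order when $d\ge3$.

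\end{document}
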